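# Proof of the 1/3 magnetization plateau and its dimer-monomer nature in the diamond chain model of azurite

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the frustrated spin-1/2 diamond chain has a 1/3 magnetization plateau at the accepted couplings of azurite. For every chain length, all ground states have exactly the plateau magnetization in fields from 18.1 to 23.1 T. In long chains the mean singlet weight of the dimers exceeds 90%. Until now these properties rested on perturbation theory and on numerics for finite chains. The proof locates an excess spin through the Cauchy transform of a height function. This reduces the problem to inequalities for a single diamond, which can be checked by hand.

---

The magnetization plateau at one third of saturation [1] has made azurite, Cu₃(CO₃)₂(OH)₂, the reference material for the spin-1/2 diamond chain. In this model, dimers alternate with monomer spins $\mathbf m_j$. The Hamiltonian is $H=\sum_{j=1}^L H_j$, with

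$$
\begin{aligned}
H_j={}&J_2P_j+a\,\mathbf T_j\cdot(\mathbf m_{j-1}+\mathbf m_j)+b\,\mathbf D_j\cdot(\mathbf m_{j-1}-\mathbf m_j)\\
&+J_m(\mathbf m_{j-1}\cdot\mathbf m_j-\tfrac14)-h\,[T_j^z-\tfrac12(n_{j-1}+n_j)].
\end{aligned}\tag{1}
$$

Here $\mathbf T_j$ and $\mathbf D_j$ are the sum and difference of the two spins of dimer $j$, and $P_j$ projects on its triplet. Further, $n_j=\frac12-m_j^z$, $a=(J_1+J_3)/2$, $b=(J_1-J_3)/2$ and $h=g\mu_BB$. All energies are in kelvin.

The couplings were long disputed [1,2]. From neutron scattering, Rule *et al.* [3] identified the plateau with the *dimer-monomer* state [4], in which singlets separate polarized monomers. Their perturbative analysis suggested a ferromagnetic $J_3$. Jeschke *et al.* [5] later combined density functional and many-body calculations to obtain the values now accepted,

$$
J_1=15.51,\quad J_2=33,\quad J_3=6.93,\quad J_m=4.62, \tag{2}
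$$

so that $a=11.22$ and $b=4.29$, with $g=2.06$. Numerical work places the plateau of this model between $h=13.3$ and $43.0$ [6]. NMR supports the dimer-monomer picture [7].

To our knowledge, however, the existence of this plateau has not been proved. Commensurability allows a plateau but does not enforce one [8]. The dimer-monomer product state is exact for $b=0$ and in specially tuned extensions [9], but in azurite the $b$ term creates excitations from it at finite density. Stability theorems [10] require sufficiently weak perturbations, and we know of no threshold that reaches Eq. (2), where $J_1/J_2=0.47$. Criteria of Knabe's type [11] need a frustration-free Hamiltonian. The recent proof of the Haldane gap [12] concerns the spin-1 chain in zero field.

In this Letter we prove the plateau at the couplings (2). We freeze the end monomers $\mathbf m_0$ and $\mathbf m_L$ in the up state. The conserved quantity $Q=\sum_jT_j^z-\sum_jn_j$ then measures the excess over the plateau magnetization. Our result is the following.

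*For every $L$ and every $25\le h\le32$, all ground states of $H$ have $Q=0$ and satisfy*

$$
\frac1L\sum_j\langle P_j\rangle\le0.091+\frac{0.13}{L}. \tag{3}
$$

We first derive a criterion that excludes $Q\ne0$, and then verify it for azurite.

We work with configurations $\sigma$ of dimer states $s,+,0,-$ and monomer states $\uparrow,\downarrow$. A diamond is written as, for example, ${\downarrow}{+}{\uparrow}$. Up to signs, the off-diagonal elements of $H_j$ are:

- $J_m/2$ for exchanging two opposite monomers;
- $b$ for $s\leftrightarrow0$ between opposite monomers;
- $b/\sqrt2$ for $s{\uparrow}\leftrightarrow{+}{\downarrow}$ and $s{\downarrow}\leftrightarrow{-}{\uparrow}$, on either of the two dimer-monomer links;
- $a/\sqrt2$ for the same flips with $0$ in place of $s$.

The starting point is a height function that ignores the virtual $+{\downarrow}$ pairs created by $b$. Let $\tau_j=1$ if dimer $j$ is $+$, and $\tau_j=0$ otherwise. Set $\varphi_0=0$ and

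$$
\varphi_j-\varphi_{j-1}=T_j^z-n_{j-1}(1-\tau_{j-1})-n_j\tau_j, \tag{4}
$$

so that $\varphi_L=Q$. For $Q>0$ let $\chi_j$ be the indicator of $\varphi_j\ge1$. For $Q<0$ let it be the indicator of $\varphi_j\le-1$. In both cases $\chi_0=0$ and $\chi_L=1$. Let $U$ be the set of diamonds $k$ with $\chi_k-\chi_{k-1}=1$, and define

$$
R(z)=\prod_{j=1}^L(z-j)^{\chi_{j-1}-\chi_j}=\sum_{k\in U}\frac{c_k}{z-k}. \tag{5}
$$

Poles and zeros interlace, so all $c_k$ are positive. These residues form Kerov's transition measure [13].

For real $y$ put $F_y(\sigma)=|R(y+3i)|$ and $w_j=49/[49+(j-y)^2]$. The key fact is that $F_y^2$ concentrates near $U$. For *every* configuration with $Q\neq0$,

$$
\int F_y^2\sum_{k\in U}w_k\,dy\ \ge\ \frac35\int F_y^2\,dy. \tag{6}
$$

To prove this, measure lengths in units of 3 and put $W=10/3$. Fix $k\in U$ as the origin, and let $\langle f,f'\rangle=\int f\bar f'\,(3w_k/7\pi)\,dy$. The weight is the normalized Poisson kernel of width $7/3$. For $e_x=1/(y+x+i)$, contour integration gives

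$$
\langle e_x,1\rangle=\frac1{x+iW},\qquad
\mathrm{Re}\,\langle e_x,e_0\rangle=\frac{(2-W)x^2+4W^2}{W(x^2+W^2)(x^2+4)}.
$$

The test function $f=0.7e_0-0.24i$ therefore obeys

$$
2\,\mathrm{Re}\langle e_x,f\rangle\ge\frac{1.04}{x^2+4},\qquad
2\,\mathrm{Re}\langle e_0,f\rangle-\langle f,f\rangle=0.2586 .
$$

Now use $\langle R,R\rangle\ge2c_k\,\mathrm{Re}\langle R,f\rangle-c_k^2\langle f,f\rangle$ and sum over $k$. Because the residues are positive, the sum is at least

$$
0.2586\sum_{k,l\in U}\frac{4c_kc_l}{(k-l)^2+4}=\frac{0.2586}{\pi}\int|R|^2dy .
$$

Since $0.2586\times7/3>3/5$, Eq. (6) follows.

We use $F_y$ as a similarity transformation, in the manner of Combes and Thomas and of McBryan and Spencer [14]. Let $E_0$ be the lowest energy over all $Q$, and suppose that a ground state $\psi$ has $Q\ne0$. The Hermitian part $H^{(y)}$ of $F_yHF_y^{-1}$ has elements $H_{\sigma\sigma'}\cosh\ln[F_y(\sigma)/F_y(\sigma')]$. The operator $H^{(y)}-E_0$ has zero expectation in $F_y\psi$. Assume that, in this sector and for all $y$,

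$$
H^{(y)}-E_0\ \ge\ \gamma\sum_{k\in U}w_k-C,\qquad\text{with }\ \tfrac35\gamma>C>0. \tag{7}
$$

Take the expectation in $F_y\psi$ and integrate over $y$. The left side gives zero, while the right side is positive by Eq. (6). Thus *Eq. (7) excludes ground states in that sector, for any chain length.* We shall establish it for $Q<0$ at $h=25$ and for $Q>0$ at $h=32$.

The unknown energy $E_0$ is eliminated by replacing part of the chain with a trial state, a standard variational device (see, e.g., Ref. [15]). Take an interval $I$ of $\ell\ge2$ diamonds. Its interior consists of $\ell$ dimers and $\ell-1$ monomers, joined by $2\ell-2$ links.

The trial state is a normalized sum over all sets of disjoint links. Each chosen link carries $+{\downarrow}$ with amplitude $\pm\sqrt\xi$, where $\xi=1/80$ and the sign is opposite to that of the matrix element creating it. All other sites are $s$ or $\uparrow$. Different sets give different configurations.

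A link is chosen with $\xi$ times the probability that both its sites are unused. This probability therefore lies between $\xi(1-3\xi)$ and $\xi$. Each chosen link contributes $J_2-J_m-b\sqrt{2/\xi}<0$ to the energy. Additional $+{\downarrow}$ contacts contribute $-a$ and can be dropped.

The two links of a diamond have opposite signs. Hence, on each of the $\ell-2$ inner diamonds, monomer exchange contributes at most $-J_m\xi(1-4\xi)$. The term $J_mn_{j-1}n_j$ contributes at most $3J_m\xi^2$. With both outer monomers up, the energy of $\sum_{j\in I}H_j$ is thus at most

$$
\begin{aligned}
&2(\ell-1)\xi(1-3\xi)\big(J_2-J_m-b\sqrt{2/\xi}\big)-(\ell-2)J_m\xi(1-7\xi)\\
&\qquad\le-0.675\,\ell+0.73 .
\end{aligned}\tag{8}
$$

Flips of the outer monomers have zero expectation, because the trial state has fixed $S^z$. An outer monomer that is down adds at most $(h-J_m)/2+2J_m\xi$, which is less than $\mu\equiv h/2-2.19$.

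Replacing the interior in an arbitrary state leaves all $H_j$ with $j\notin I$ unchanged, and cannot bring the energy below $E_0$. With $n,n'$ referring to the outer monomers, we obtain

$$
H-E_0\ge\sum_{j\in I}(H_j+0.675)-0.73-\mu(n+n').
$$

For $\ell=1$ the trial state is a singlet. The same bound then holds, with a further $-J_m$ if neither outer monomer is frozen.

We average this inequality over the intervals $I=\{j:w_j>\theta\}$, $0<\theta<1$, using $H\ge E_0$ when $I$ is empty. The exceptional one-diamond intervals have total weight at most $1/50$. Hence

$$
H-E_0\ge\sum_jw_j(H_j+0.675)-0.83-\mu\sum_{j=1}^{L-1}|w_j-w_{j+1}|\,n_j . \tag{9}
$$

We call the last sum the slope term. We shall need three elementary properties of the weights. Neighboring weights differ by a factor of at most $e^{1/7}$, so $|w_j-w_{j+1}|\le(w_j+w_{j+1})/14$. Their total variation is at most 2. Finally, $\sum_jw_j\le7\pi\coth7\pi<22$.

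Next, in the spirit of Anderson's cluster bound [16], we bound $H_j$ from below by the diagonal operator listed in Table I. The states with $S^z=\pm2$ are eigenstates.

In the block $S^z=1$, the $J_m$ and $a$ elements are the off-diagonal part of $|v\rangle\langle v|\ge0$, where

$$
|v\rangle=\sqrt{J_m/2}\,\big(|{\downarrow}{+}{\uparrow}\rangle+|{\uparrow}{+}{\downarrow}\rangle\big)+\frac a{\sqrt{J_m}}\,|{\uparrow}0{\uparrow}\rangle .
$$

The two $b$ elements are bounded by $\sqrt2\,b|XY|\le p|X|^2+b^2|Y|^2/2p$, with a separate $p>0$ for each link. The block $S^z=-1$ is treated in the same way, with $p=19$.

In the block $S^z=0$, let $S$ and $M$ denote the singlet and triplet combinations of opposite monomers. The state $sS$ couples with modulus $b$ to ${\downarrow}{+}{\downarrow}$, $0M$ and ${\uparrow}{-}{\uparrow}$. The state $0M$ couples with modulus $a$ to ${\downarrow}{+}{\downarrow}$ and ${\uparrow}{-}{\uparrow}$. Separately, $sM$ couples with modulus $b$ to $0S$.

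We lower the energies of ${\downarrow}{+}{\downarrow}$, $0M$, ${\uparrow}{-}{\uparrow}$ and $0S$ by $A_+$, $A_0$, $A_-$ and $A_0-J_m$, respectively, and complete squares. This leaves $sS$ at $h/2-u$ and $sM$ at $h/2-v$, where

$$
u=J_m+b^2\Big[\kappa+\frac{(1+a\kappa)^2}{A_0-a^2\kappa}\Big],\qquad v=\frac{b^2}{A_0-J_m}, \tag{10}
$$

and $\kappa=1/A_++1/A_-$. All denominators are positive for the values used below. In the configuration basis there remains an off-diagonal element of modulus $(u-v)/2$. For any $t>0$ we can therefore assign $h/2-u_t$ to ${\downarrow}s{\uparrow}$ and $h/2-u_{1/t}$ to its mirror image, where $u_t=[u+v+t(u-v)]/2$.

**Table I.** Diagonal lower bound on $H_j$, and the loss caused by passing to $H^{(y)}$. Unless stated otherwise, a row includes the mirror image. Starred losses occur only if $\tau_{j-1}=1$.

| State | Bound | Loss |
|---|---|---|
| ${\uparrow}{+}{\uparrow}$ | $J_2+a-h$ | 0 |
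| ${\uparrow}s{\uparrow}$ | $-b^2/2p-b^2/2p'$ | 0.07* |
| ${\downarrow}{+}{\uparrow}$ | $J_2-J_m-h/2-p$ | 0.27* |
| ${\uparrow}{+}{\downarrow}$ (mirror of the above) | $J_2-J_m-h/2-p'$ | 0.05* |
| ${\uparrow}0{\uparrow}$ | $J_2-a^2/J_m>5.75$ | 0.16* |
| ${\downarrow}s{\uparrow}$, ${\uparrow}s{\downarrow}$ | $h/2-u_t$, $h/2-u_{1/t}$ | 0.49 |
| ${\downarrow}{+}{\downarrow}$ | $J_2-a-A_+$ | 0.88 |
| ${\downarrow}0{\uparrow}$ | $J_2+h/2-A_0$ | 0.98 |
| ${\uparrow}{-}{\uparrow}$ | $J_2-a+h-A_-$ | 0.44 |
| ${\downarrow}s{\downarrow}$, ${\downarrow}0{\downarrow}$ | $h-1$ | 0.41 |
| ${\downarrow}{-}{\uparrow}$, ${\downarrow}{-}{\downarrow}$ | $3h/2+9$ | 0.41 |

The losses in Table I follow from Eq. (4). A transition in diamond $j$ changes $\varphi_{j-1}$ by $-\tau_{j-1}\Delta n_{j-1}$ and $\varphi_j$ by $\Delta[n_j(1-\tau_j)]$. No other height changes. If $d\le2$ heights change, then

$$
|\Delta\ln F_y|\le\frac{d\,x}{x^2+9}\le\frac13
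$$

for some $x\ge0$ with $|j-y|\le x+1$. Using $2x\le x^2/4+4$, one checks that $x^2[49+(x+1)^2]\le1.94(x^2+9)^2$. Together with $\cosh\lambda-1\le0.505\lambda^2$ for $|\lambda|\le1/3$, this gives

$$
\cosh(\Delta\ln F_y)-1\le0.02\,d^2w_j .
$$

Consequently $H^{(y)}-H$ is bounded below by minus the sum of $w_j$ times the loss, where the loss is $0.02\sum_{\sigma'}d^2|(H_j)_{\sigma\sigma'}|$. For example, the loss of ${\uparrow}s{\downarrow}$ is at most $0.02\,(2J_m+5b/\sqrt2)<0.49$. It is below $0.25$ if $\tau_{j-1}=0$, and the loss of ${\downarrow}s{\uparrow}$ is always below $0.25$.

What remains is an inequality for classical configurations. Fix a constant $\varepsilon$. We call the bound in Table I, minus the loss, plus $\varepsilon$, the *value* of a diamond. By Eq. (9), $H^{(y)}-E_0$ is at least the $w$-weighted sum of the values, minus the slope term, minus $22(\varepsilon-0.675)+0.83$.

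A *string* is a maximal run of adjacent sites that are $+$ or $\downarrow$. A string of one site is called *lone*, and a string of two sites is a *pair*. Each string has two ends. A $+$ end belongs to its own diamond, and a $\downarrow$ end belongs to the diamond beyond it.

By Eq. (4), for $Q>0$ each $k\in U$ is the right end of a lone $+$ or of a string of at least three sites. For $Q<0$, either dimer $k$ is $-$, or it directly follows the $\downarrow$ that begins a string other than a pair. No string accounts for two elements of $U$.

The parameters $t$, $p$ and $p'$ may depend on the configuration outside the diamond, since $H_j$ does not act there. Missing sites beyond the chain count as $s$ or $\uparrow$, and links to frozen monomers need no $p$ term.

We choose $t$ as follows. Suppose that exactly one neighboring dimer is $+$ and that its far monomer is $\uparrow$. We then give $u_t$, with $t<1$, to the singlet state whose $\downarrow$ touches this dimer. We call this state *favored* and its mirror image *disfavored*. In all other cases we take $t=1$. The favored, disfavored and remaining values are at least

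$$
\begin{gathered}
\alpha_f=\tfrac h2-u_t-0.25+\varepsilon,\qquad
\alpha_d=\tfrac h2-u_{1/t}-0.49+\varepsilon,\\
\alpha=\tfrac h2-u-0.49+\varepsilon .
\end{gathered}
$$

A disfavored diamond always contains a lone $\downarrow$ and borders a lone $+$.

To choose $p$, consider the link of diamond $j$ that points towards a neighbor $j'$. If dimer $j'$ is $+$, we take a constant $p=p_1$. Otherwise the state with $+{\downarrow}$ on this link and $\uparrow$ opposite is a pair, and we take

$$
p=p_0-\alpha_f+\frac{w_{j'}\alpha_*-\mu|w_j-w_{j'}|}{w_j}. \tag{11}
$$

Here $\alpha_*=\alpha$ if the two sites beyond dimer $j'$ are $\uparrow$ and $+$, and $\alpha_*=\alpha_f$ otherwise. The constant is $p_0=J_2-J_m-h/2+\varepsilon-\nu+\alpha_f$.

The amount $\nu$ is deducted from the value at every $+$ end and is used below. After this deduction, a $+$ end of a string of at least three sites is worth at least

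$$
\beta=J_2-J_m-h/2-p_1-0.27+\varepsilon-\nu .
$$

**Table II.** Chosen parameters (first block) and resulting quantities (second block), rounded in the safe direction.

| | $h=25$, $Q<0$ | $h=32$, $Q>0$ |
|---|---|---|
| $\gamma,\ \varepsilon,\ \nu$ | 7, 0.79, 0.67 | 9, 0.82, 1.67 |
| $A_+,\ A_0,\ A_-$ | 19.7, 37.9, 40 | 19, 37.8, 54 |
| $t,\ p_1$ | 1/3, 11.2 | 0.35, 5.4 |
| | | |
| $u,\ v$ | 8.24, 0.56 | 8.00, 0.56 |
| $\mu,\ \zeta$ | 10.31, 0.99 | 13.81, 1.31 |
| $\alpha_f,\ \alpha,\ \alpha_d$ | 7.36, 4.56, −3.12 | 10.98, 8.33, 1.42 |
| $\beta$ | 4.53 | 5.86 |
| values of ${\downarrow}{+}{\downarrow}$, ${\downarrow}0{\uparrow}$, ${\uparrow}{-}{\uparrow}$ | 1.99, 7.41, 7.13 | 2.72, 11.04, 0.16 |
| value of ${\uparrow}{+}{\uparrow}$ after deduction | 18.67 | 9.70 |
| $p_0,\ p_{\min}$ | 23.36, 21.0 | 22.51, 19.2 |
| $C$ | 4.14 | 5.20 |

With $\zeta=(\mu+\gamma/2)/14$, Tables I and II show that the following conditions hold.

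1. Both $\alpha$ and $\beta$ are at least $\gamma/2+\zeta$, and ${\downarrow}{+}{\downarrow}$ is worth at least $2\zeta$.
2. The state ${\downarrow}s{\downarrow}$ and all states with dimer $0$ or $-$ are worth at least $\alpha_f$ per $\downarrow$. For $Q<0$, a dimer $-$ has a further $\gamma$ to spare.
3. For $Q>0$, a lone $+$ is worth at least $\gamma$, and $\alpha_d\ge\zeta$.
4. For $Q<0$, a lone $+$ is worth more than $2e^{1/7}(\alpha-\alpha_d)$. It can therefore raise both neighboring diamonds from $\alpha_d$ to $\alpha$.

We can now add up the contributions. The $\downarrow$ end of a pair is worth at least $\alpha_*$. By Eq. (11), every pair therefore contributes a nonnegative amount, including its slope term.

A lone $\downarrow$ for $Q>0$ covers its slope term, by condition 3 and the bound $\alpha\geq\zeta$. A lone $+$ for $Q<0$ remains nonnegative, by condition 4. None of these strings accounts for an element of $U$.

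Any other string, with ends in diamonds $j_1\le j_2$, has $\gamma/2$ at each end. It also has $\zeta$ in both diamonds of each of its $\downarrow$ sites. After paying its slope terms it retains at least

$$
\frac\gamma2\Big(w_{j_1}+w_{j_2}+\sum_{j_1\le j<j_2}|w_j-w_{j+1}|\Big)\ge\gamma w_k
$$

for every $j_1\le k\le j_2$. These strings, together with the dimers $-$ when $Q<0$, supply the term $\gamma\sum_{k\in U}w_k$ in Eq. (7).

Only the diamonds ${\uparrow}s{\uparrow}$ are left. Each of their links has an allowance $\varepsilon/2\ge b^2/2p_0$. For $\alpha_*=\alpha_f$, Eq. (11) reads $p=p_0-x$. Since $0<\alpha_f<\mu$, we have $x\ge0$ and

$$
p\ge p_{\min}=p_0-(\mu+\alpha_f)(1-e^{-1/7}).
$$

The two links at monomer $j$ have $w_jx+w_{j+1}x'=2\mu|w_j-w_{j+1}|$. Summed over the chain, the excess over the allowance is thus at most $2b^2\mu/(p_0p_{\min})$.

Three further costs occur. Each is caused by a $+$ end, and we express it in units of the weight of the diamond that this end faces.

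- A link with $p=p_1$ costs an extra $b^2/2p_1-\varepsilon/2$.
- The starred loss of ${\uparrow}s{\uparrow}$ or ${\uparrow}{+}{\downarrow}$ costs at most $0.07$.
- The choice $\alpha_*=\alpha$ costs at most
$$
\frac{b^2(\alpha_f-\alpha)}{2p_{\min}\,[\,p_{\min}-e^{1/7}(\alpha_f-\alpha)]}<0.08 .
$$

The deduction pays for all three, because $\nu\ge e^{1/7}(b^2/2p_1-\varepsilon/2+0.15)$ in both columns.

Altogether, the operator inequality in Eq. (7) holds with

$$
C=22(\varepsilon-0.675)+0.83+\frac{2b^2\mu}{p_0\,p_{\min}} .
$$

At $h=25$ we have $C\le4.14<4.2=3\gamma/5$. At $h=32$ we have $C\le5.20<5.4=3\gamma/5$. Ground states therefore have $Q\ge0$ at the lower field and $Q\le0$ at the upper field. The ground-state magnetization cannot decrease with $h$, so $Q=0$ throughout $25\le h\le32$.

It follows that any state with $Q>0$ lies at least $(32-h)Q$ above the ground state, and any state with $Q<0$ at least $(h-25)|Q|$ above it. Other boundary conditions change the ground-state energy by an amount bounded in $L$. The plateau is therefore also exact in the thermodynamic limit of free or periodic chains.

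The nature of the plateau state follows from the same single-diamond bounds. For $Q=0$ the energy does not depend on $h$, so we may evaluate it at $h=17$. In Table I take $p=p'=15.1$, $t=1$ and $(A_+,A_0,A_-)=(17,36.7,34)$. No losses enter here. Equation (10) gives $u<9.1$, and every row then satisfies

$$
H_j\ge6P_j-1.22 .
$$

On the other hand, Eq. (8) with $\ell=L$ bounds the ground-state energy by $-0.675L+0.73$. Combining the two gives Eq. (3).

In long chains the mean singlet weight of the dimers thus exceeds 90%. Since $\sum_jn_j=\sum_jT_j^z\le\sum_jP_j$, the monomers are on average more than 81% polarized. All estimates vary continuously with the couplings and Eq. (7) holds with a margin, so the plateau persists in an open neighborhood of Eq. (2).

To conclude, we have proved that the accepted model of azurite has an exact 1/3 plateau of dimer-monomer type, as Ref. [3] inferred from experiment. The certified interval, 18.1 to 23.1 T, is about a quarter of the plateau found numerically [6]. We take the couplings from Ref. [5], omit anisotropy and interchain exchange, and make no claim about uniqueness or a gap within the sector $Q=0$. Equations (5)–(7) use only a conserved magnetization and an integer height function. They offer a way to prove plateaus and charge gaps in other chains for which no exact ground state is known.

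---

[1] H. Kikuchi *et al.*, Phys. Rev. Lett. **94**, 227201 (2005).

[2] B. Gu and G. Su, Phys. Rev. Lett. **97**, 089701 (2006).

[3] K. C. Rule *et al.*, Phys. Rev. Lett. **100**, 117202 (2008); arXiv:0709.2560.

[4] K. Okamoto, T. Tonegawa, and M. Kaburagi, J. Phys.: Condens. Matter **15**, 5979 (2003).

[5] H. Jeschke *et al.*, Phys. Rev. Lett. **106**, 217201 (2011).

[6] A. Honecker, S. Hu, R. Peters, and J. Richter, J. Phys.: Condens. Matter **23**, 164211 (2011).

[7] F. Aimo *et al.*, Phys. Rev. Lett. **102**, 127205 (2009).

[8] M. Oshikawa, M. Yamanaka, and I. Affleck, Phys. Rev. Lett. **78**, 1984 (1997).

[9] K. Takano, K. Kubo, and H. Sakamoto, J. Phys.: Condens. Matter **8**, 6405 (1996); see also *Dimer-Monomer Ground State for Extended Spin-1/2 Diamond Chain*, arXiv:1706.06350.

[10] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006); J. Fröhlich and A. Pizzo, *ibid.* **375**, 2039 (2020); S. Del Vecchio, J. Fröhlich, and A. Pizzo, arXiv:2612.39955.

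[11] S. Knabe, J. Stat. Phys. **52**, 627 (1988).

[12] OpenAI, *The periodic spin-one Haldane gap*, preprint (2026).

[13] S. V. Kerov, Funct. Anal. Appl. **27**, 104 (1993).

[14] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); O. A. McBryan and T. Spencer, *ibid.* **53**, 299 (1977).

[15] Á. Capel, T. Möbus, and K. Schmidt-Brauns, arXiv:2612.06286.

[16] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).
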